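# The symplectic category up to Lagrangian cobordism: perfect modules and the motivic Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Kitchloo's stable symplectic category to a category whose morphisms are cobordism classes of immersed Lagrangian correspondences between arbitrary symplectic manifolds, with no monotonicity assumption. After inverting 2 and splitting idempotents, it is the whole homotopy category of perfect modules over a spherical group ring. Inverting 2 is necessary. We also classify, over every prime field, the cohomology operations on closed symplectic manifolds that commute with Lagrangian correspondences. This determines the motivic Galois group of ordinary cohomology in every characteristic.

## 1. Introduction

Manifolds have pure dimension, and symplectic manifolds $M,N$ have dimensions $2m,2n$. In $K(\mathbb R,j)$ the group $\mathbb R$ is discrete.

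### 1.1 Previous results

Weinstein's composition of Lagrangian correspondences [W] is defined only under a transversality hypothesis. Kitchloo [K] repairs this by stabilization. He attaches to $M$ a module $s\Omega(M)$ over the Thom ring spectrum $s\Omega=(U/SO)^{-\zeta}$, and takes $s\Omega(\overline M\times N)$ as the spectrum of morphisms. His main structure theorem [K, Theorem 4.4] says that, for closed $M$,
$$s\Omega(\overline M\times N)\simeq \operatorname{Hom}_{s\Omega}(s\Omega(M),s\Omega(N)),$$
compatibly with composition. We treat this oriented theory, since in the unoriented theory all the modules are free [K, Theorem 9.2].

Three problems remain.

1. The morphisms are related to Lagrangian immersions only under a monotonicity assumption. The category depends only on the almost complex structures.
2. The theorem does not say which modules occur. Kitchloo asks for a universal description of the category [K, Question 9.5].
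3. Kitchloo asks for the *motivic Galois group*, the group of monoidal automorphisms of the homology functor [K, Question 9.6].

On the first problem, Rathel-Fournier [RF], extending Eliashberg [E], expresses the immersed Lagrangian cobordism group of any single symplectic manifold as a homotopy group of a Thom spectrum.

On the third, Kitchloo and Morava [KM] construct rational automorphisms by exponentiating odd Chern characters. They identify the resulting group with the automorphism group of the fibre functor on a truncation of the category, and they describe an integral model of it.

### 1.2 New results

Let $\mathrm{Lag}(M,N)$ be the group of Lagrangian immersions of closed oriented manifolds into $\overline M\times N$, modulo oriented immersed Lagrangian cobordism. The manifolds $M,N$ need not be compact. Put
$$\Lambda=s\Omega\wedge K(\mathbb R,1)_+ .$$

As in [K], noncompact objects need not have identities. The idempotent completion $\mathrm{Kar}$ still makes sense, and it is an ordinary category. Its objects are pairs $(M,e)$ with $e\circ e=e$, and its morphisms $(M,e)\to(N,e')$ are the $u$ with $u=e'\circ u\circ e$.

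Orientations of fibre products, products and diagonals are fixed in §3. They differ from the usual ones by signs depending only on dimensions.

**Theorem A.** *Weinstein's composition induces an everywhere defined, associative, biadditive composition on the groups $\mathrm{Lag}(M,N)$, for all symplectic manifolds. There are $\Lambda$-modules $\Lambda(M)$, with $s\Omega\otimes_\Lambda\Lambda(M)\simeq s\Omega(M)$, that give a fully faithful functor*
$$\Phi:\mathrm{Kar}(\mathrm{Lag})\longrightarrow h\mathrm{Perf}(\Lambda)$$
*taking products to tensor products. A closed $M$ has an identity, and then $\mathrm{Lag}(M,N)\cong[\Lambda(M),\Lambda(N)]_\Lambda$.*

Theorem A combines Kitchloo's method with Rathel-Fournier's theorem. The main new results are Theorems B and C.

**Theorem B.** *After inverting 2, $\Phi$ is an equivalence*
$$\mathrm{Kar}\big(\mathrm{Lag}[\tfrac12]\big)\simeq h\mathrm{Perf}\big(\Lambda[\tfrac12]\big).$$
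*Moreover $\Lambda[\frac12]\simeq(\Sigma^\infty_+\Gamma)[\frac12]$ as $E_\infty$-rings, where $\Gamma=\Omega(SO/U)\times K(\mathbb R,1)$. Integrally, and 2-locally, $\Phi$ is not essentially surjective.*

In particular, away from 2 the category becomes triangulated just by splitting idempotents: every cone is already a summand of a symplectic manifold. Proposition 4.1 also identifies the integral essential image.

Theorem B gives a universal description away from 2. By the universal property of a group ring, exact symmetric monoidal functors from $\mathrm{Perf}(\Lambda[\frac12])$ to a $\mathbb Z[\frac12]$-linear, stable, presentably symmetric monoidal $\infty$-category $\mathcal C$ correspond to infinite loop maps $SO/U\times K(\mathbb R,2)\to\mathrm{Pic}(\mathcal C)$.

Now let $M$ be closed, and say that classes in $H^{m+i}(M)$ have *weight* $i$. A Lagrangian correspondence $(f,g):L\to\overline M\times N$ between closed manifolds acts on cohomology by $L_*=g_!f^*$, preserving weight. Up to Poincaré duality and signs, this is Kitchloo's homology functor. For each prime field $k$, define a graded vector space $\mathcal O_k$ of operations as follows.

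- **$k=\mathbb Q$.** Put
$$\mathcal O_{\mathbb Q}=\mathbb Q[\mathrm{ch}_1,\mathrm{ch}_3,\dots]\otimes\bigoplus_{j\ge0}\operatorname{Hom}_{\mathbb Q}(\operatorname{Sym}^j_{\mathbb Q}\mathbb R,\mathbb Q).$$
It acts by cup product. The Chern characters are those of $TM$. A functional $\varphi$ gives the class $\varphi([\omega]^j)$, where the power is formed in $H^*(M;\mathbb Q)\otimes\operatorname{Sym}_{\mathbb Q}\mathbb R$.

- **$k=\mathbb F_p$, $p$ odd.** Put $\delta_j=c_j(TM-\overline{TM})$. If $x_l$ are the Chern roots of $TM$, define twisted Steenrod powers by
$$\sum_r\widetilde P^r(\alpha)=\prod_l(1+x_l^{p-1})^{-1/2}\cdot\sum_rP^r(\alpha).$$
Then $\mathcal O_{\mathbb F_p}$ is the free $\mathbb F_p[\delta_1,\delta_3,\dots]$-module on the admissible monomials in the Bockstein and the $\widetilde P^r$.

- **$k=\mathbb F_2$.** The space $\mathcal O_{\mathbb F_2}$ has basis $c_1^j$ and $c_1^j\,Sq^1$ for $j\geq0$.

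**Theorem C.** *Fix $i,d\in\mathbb Z$. Every family of linear maps*
$$\theta_M:H^{m+i}(M;k)\to H^{m+i+d}(M;k),$$
*defined for all closed symplectic $M$ and commuting with all $L_*$, is given by a unique element of $\mathcal O_k$ of degree $d$. Conversely, every element of $\mathcal O_k$ commutes with all $L_*$.*

For a commutative $k$-algebra $A$, let $\mathrm{Gal}(A)$ be the group of $A$-linear automorphisms of the functor $M\mapsto H^*(M;A)$ on closed symplectic manifolds that respect cross products. If $k\ne\mathbb F_2$, we require them to preserve the parity of degrees.

**Corollary D.** *The elements of $\mathrm{Gal}(A)$ are exactly the maps given in weight $i$ by $\lambda^i\theta$, where $\lambda\in A^\times$ and $\theta$ is as follows.*

- *For $k=\mathbb Q$:*
$$\theta(\alpha)=\exp\Big(\varphi([\omega])+\sum_{j\ge0}t_j\,\mathrm{ch}_{2j+1}\Big)\alpha,\qquad \varphi\in\operatorname{Hom}_{\mathbb Q}(\mathbb R,A),\ t_j\in A.$$
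- *For $k=\mathbb F_p$, $p$ odd:*
$$\theta(\alpha)=\prod_lh(x_l)\cdot\psi_f(\alpha),\qquad h(x)h(-x)f(x)=x.$$
*Here $h\in1+xA[[x]]$, $f(x)=x+\sum_{j\geq1}t_jx^{p^j}$, and $\psi_f$ is the even multiplicative Steenrod operation acting by $f$ on first Chern classes.*
- *For $k=\mathbb F_2$:*
$$\theta(\alpha)=h(c_1)(\alpha+\epsilon\,Sq^1\alpha),\qquad \epsilon^2=0,\quad h(0)=1,\quad h(x+y)=h(x)h(y).$$

So at odd primes the group contains Milnor's noncommutative group of strict automorphisms of the additive formal group. At 2, every characteristic class other than the powers of $c_1$ disappears.

Theorems B and C and Corollary D also hold for Kitchloo's oriented category, with morphism groups $\pi_0s\Omega(\overline M\times N)$. One deletes $K(\mathbb R,j)$ and $[\omega]$ from the statements and proofs. The rational case of Corollary D then recovers the automorphisms found in [KM].

Theorem B uses noncompact symplectic manifolds, although all Lagrangians are compact. I do not know whether closed manifolds suffice there. Theorem C and Corollary D use only closed manifolds.

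## 2. Thom modules

Let $\mathcal B=BU\times K(\mathbb R,2)$. For a finite complex $X$, an element of $[X,\mathcal B]$ is a pair $b=(\xi,w)$, where $\xi$ is a complex bundle up to trivial summands and $w\in H^2(X;\mathbb R)$. Let
$$\kappa:BSO\to\mathcal B,\qquad \kappa(\nu)=(\nu\otimes\mathbb C,0).$$
This is an infinite loop map with fibre $U/SO\times K(\mathbb R,1)$. For any space $X$ and map $b:X\to\mathcal B$, put
$$\mathrm{Th}(X,b)=(X\times_{\mathcal B}BSO)^{-\zeta}.$$
The pullback is a homotopy pullback, and $\zeta$ is the universal virtual bundle of rank zero. Thus $\mathrm{Th}(\mathrm{pt})=\Lambda$. We use four properties.

**(T1)** *$\mathrm{Th}$ is a colimit-preserving symmetric monoidal functor from spaces over $\mathcal B$, with product $(X\times X',b+b')$, to $\Lambda$-modules.*

Indeed, pullback along $\kappa$ preserves colimits. It is lax symmetric monoidal, being right adjoint to a symmetric monoidal functor. The Thom spectrum functor is symmetric monoidal and preserves colimits [ABG]. The resulting map $\mathrm{Th}(X)\otimes_\Lambda\mathrm{Th}(X')\to\mathrm{Th}(X\times X')$ is an equivalence for points, since $\mathcal B$ is connected. Hence it is always an equivalence.

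In particular, $\mathrm{Th}(X,b)$ is perfect when $X$ is finite. We write $\otimes$ for $\otimes_\Lambda$.

**(T2)** *$\mathrm{Th}(X,b)$ is the colimit over $X$ of a local system $\mathcal L\circ b$ of free modules of rank one. For an oriented bundle $\nu$ of rank $r$, there is a canonical equivalence $\mathcal L\circ\kappa(\nu)\simeq S^{r-\nu}\wedge\Lambda$.*

The first statement follows from (T1). For the second, translation by $\nu$ identifies the fibres of $\kappa$ over $0$ and over $\kappa(\nu)$.

**(T3)** *$\pi_j\mathrm{Th}(X,b)$ is the bordism group of closed oriented $j$-manifolds $Z$ with a map $f:Z\to X$ and a homotopy $bf\simeq\kappa(TZ)$.*

This is the Pontryagin–Thom theorem.

**(T4)** *$\mathrm{Th}(X,b)\otimes H\mathbb Z\simeq X_+\wedge H\mathbb Z$, naturally and multiplicatively.*

Here $\Lambda$ is connective with $\pi_0\Lambda=\mathbb Z$. The local system $\mathcal L\otimes H\mathbb Z$ is canonically trivial because $\mathcal B$ is simply connected.

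**Lemma 2.1.** *A map of perfect $\Lambda$-modules is an equivalence if it is so after tensoring with $Hk$ for every prime field $k$. The same criterion detects whether a pairing $P\otimes P'\to\Lambda$ of perfect modules is a duality.*

*Proof.* Let $C$ be the cofibre. The groups $\pi_*(C\otimes H\mathbb Z)$ are finitely generated, so they vanish by universal coefficients. A lowest nonzero homotopy group of $C$ would survive in $C\otimes H\mathbb Z$. Hence $C=0$. For a pairing, apply this to $P'\to P^\vee$. ∎

A symplectic manifold has a map $b_M=(TM,\omega):M\to\mathcal B$. The first component uses a compatible almost complex structure $J$. The second is the cocycle obtained by integrating $\omega$ over smooth simplices. Define
$$\Lambda(M)=\Sigma^{-m}\mathrm{Th}(M,b_M).$$
Then $\Lambda(M\times N)\simeq\Lambda(M)\otimes\Lambda(N)$.

Deleting $K(\mathbb R,2)$ gives Kitchloo's $s\Omega(M)$ [K, Remarks 2.5 and 4.1]. The comparison map from $s\Omega\otimes\mathrm{Th}(X,b)$ to the version without $K(\mathbb R,2)$ is an equivalence for points, hence for all $X$. So $s\Omega\otimes\Lambda(M)\simeq s\Omega(M)$.

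A closed oriented Lagrangian immersion $f:L\to M$ gives a cycle as in (T3). Its differential identifies $TL\otimes\mathbb C$ with $f^*TM$, and the cocycle $f^*\omega$ is identically zero.

**Theorem 2.2** (Rathel-Fournier [RF, Theorem 1.1 and §3]). *For every symplectic manifold $M$, this construction is an isomorphism from the oriented immersed Lagrangian cobordism group of $M$ to $\pi_0\Lambda(M)$.*

Thus $\mathrm{Lag}(M,N)=\pi_0(\Lambda(\overline M)\otimes\Lambda(N))$.

## 3. Proof of Theorem A

We define the pairing as in [K]. The diagonal $\Delta\subset N\times\overline N$ is a closed subset, and its normal bundle $\nu=J(T\Delta)$ is a Lagrangian subbundle. This gives a homotopy $b_{N\times\overline N}|_\Delta\simeq\kappa(\nu)$. By excision and (T2), the cofibre of
$$\mathrm{Th}(N\times\overline N\smallsetminus\Delta)\to\mathrm{Th}(N\times\overline N)$$
is $\Sigma^{2n}\Lambda\wedge N_+$. Collapsing $N$ to a point and desuspending gives
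$$\mathrm{ev}_N:\Lambda(N)\otimes\Lambda(\overline N)\to\Lambda .$$
Under (T4) this is the intersection pairing, up to signs.

For $u\in\mathrm{Lag}(M,N)$ and $v\in\mathrm{Lag}(N,N')$, put
$$v\circ u=(1\otimes\mathrm{ev}_N\otimes1)(u\otimes v),\qquad \Phi(u)=(\mathrm{ev}_M\otimes1)(1\otimes u):\Lambda(M)\to\Lambda(N).$$
Directly from the definitions, for any module map $\phi$ out of $\Lambda(N)$,
$$v\circ u=(1\otimes\Phi(v))\,u,\qquad \Phi((1\otimes\phi)u)=\phi\,\Phi(u).\tag{1}$$
It follows that $\Phi(v\circ u)=\Phi(v)\Phi(u)$ and that $\circ$ is associative.

**Proposition 3.1.** *Any $u,v$ have representatives $L,L'$ that are transverse over $N$. For all such representatives, $L\times_NL'$ is a Lagrangian immersion representing $v\circ u$.*

*Proof.* Choose finitely many compactly supported Hamiltonian vector fields on $N$ that span $TN$ along the image of $L'$. By Sard's theorem, a generic small composite of their flows makes $L'$ transverse to $L$ over $N$. Hamiltonian isotopy preserves the cobordism class, by Lagrangian suspension.

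The class $u\otimes v$ is represented by $Z=L\times L'$. Since $\mathrm{ev}_N$ is a Pontryagin–Thom collapse, $v\circ u$ is represented by the preimage $Z'=L\times_NL'$ of the diagonal. We give $Z'$ the resulting orientation. Its structure as a cycle in (T3) comes from that of $Z$ by writing $TZ=TZ'\oplus\nu$ and cancelling $\kappa(\nu)$. We must compare this with the structure coming from the map $Z'\to\overline M\times N'$.

The $K(\mathbb R,2)$-components agree, since all the relevant cocycles vanish identically on $Z'$.

For the $BU$-components, write the ambient tangent bundle along $Z'$ as
$$T(\overline M\times N')\oplus T\Delta\oplus\nu.$$
The differential of the immersion of $Z$ is then the member $F_1$ of a family
$$F_t(x,y)=(Ax+tBy,\ tCx+t^2Dy,\ y),\qquad (x,y)\in TZ'\oplus\nu,\quad 0\le t\le1.$$
For $t>0$, the map $F_t$ is obtained from $F_1$ by precomposing with $(x,y)\mapsto(x,ty)$ and postcomposing with the symplectic map $\mathrm{diag}(1,t,t^{-1})$. So it is a Lagrangian monomorphism, and $F_0$ is isotropic by continuity.

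The map $A$ is injective. Indeed, if $Ax=0$, isotropy of $F_1$ gives $\omega(Cx,y)=0$ for all $y\in\nu$. Hence $Cx=0$, and so $x=0$.

Therefore $Z'\to\overline M\times N'$, whose differential is $A$, is a Lagrangian immersion. The family $F_t$ joins $F_1$ to $A\oplus\mathrm{id}_\nu$ through Lagrangian monomorphisms. This identifies the two structures. ∎

**Lemma 3.2.** *For an idempotent $e\in\mathrm{Lag}(M,M)$, the map*
$$\Phi:\mathrm{Lag}(M,N)\circ e\to[\Lambda(M),\Lambda(N)]_\Lambda\,\Phi(e)$$
*is bijective.*

*Proof.* The inverse is $\phi\mapsto(1\otimes\phi)e$. If $u=u\circ e$, then $u=(1\otimes\Phi(u))e$ by (1). If $\phi=\phi\,\Phi(e)$ and $u=(1\otimes\phi)e$, then (1) gives $\Phi(u)=\phi$ and $u\circ e=u$. ∎

Idempotents split in the homotopy category of $\Lambda$-modules [BN]. Send $(M,e)$ to the image of $\Phi(e)$. By Lemma 3.2 and the multiplicativity of $\Phi$, this functor is fully faithful.

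Since the sphere spectrum is compact, $e$ lifts to $\pi_0(\Lambda(\overline M)\otimes\Sigma^{-m}\mathrm{Th}(X,b_M))$ for some finite subcomplex $X\subset M$. So $\Phi(e)$ factors through $\Sigma^{-m}\mathrm{Th}(X,b_M)$, and
$$\operatorname{im}\Phi(e)\ \text{ is a retract of }\ \Sigma^{-m}\mathrm{Th}(X,b_M).\tag{2}$$
In particular it is perfect.

The collapse onto a product of diagonals is the product of the collapses. Hence $\Phi(L\times L')=\Phi(L)\otimes\Phi(L')$, once the orientation of $L\times L'$ is normalized by a sign depending on dimensions.

Finally, let $M$ be closed. By Proposition 3.1, $\Delta\circ\Delta=\pm\Delta$, so we can orient $\Delta$ to be idempotent. By Poincaré duality and Lemma 2.1, $\Phi(\Delta)$ is an equivalence. Being idempotent, it is the identity. So $\Delta\circ v=v$ by (1). Also $u\circ\Delta=\pm u$ by Proposition 3.1, and idempotence forces $u\circ\Delta=u$. Lemma 3.2 with $e=\Delta$ completes the proof of Theorem A. ∎

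The same arguments apply after inverting any set of primes.

## 4. Proof of Theorem B

We use the following standard construction twice.

**(D)** *Every finite complex $X$ is a homotopy retract of a closed even-dimensional manifold $Y_0$ with $TY_0\oplus\mathbb R$ trivial.*

To see this, take the double of a regular neighbourhood of $X$ in some $\mathbb R^{2r}$. It is a hypersurface in $\mathbb R^{2r+1}$.

**Proposition 4.1.** *The essential image of $\Phi$ consists exactly of the retracts of the modules $\Sigma^s\mathrm{Th}(X,b)$, with $X$ finite, $b$ arbitrary and $s\in\mathbb Z$.*

*Proof.* One inclusion is (2). The essential image is closed under retracts, because $\Phi$ is fully faithful and its source is idempotent complete. So it suffices to realize a module having $\Sigma^s\mathrm{Th}(X,b)$ as a retract.

*The manifold.* Write $b=(\xi,w)$, with $\xi$ a complex vector bundle of constant positive rank. Take $Y_0$ as in (D). Let $Y_1\to Y_0$ be the sphere bundle of the pullback of $\xi\oplus\mathbb R$. It has a section, so $X$ is a homotopy retract of $Y_1$. Write $\dim Y_1=2q$. Put
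$$Y=Y_1\times(S^1)^{2l},\qquad W=Y\times Q,$$
where $Q$ is a once-punctured 2-torus. We also write $b$ for its pullbacks to $Y$ and $W$.

We have $TY_1\oplus\mathbb R\cong TY_0\oplus\mathbb R\oplus\xi$, and $TQ$ is trivial. So $TW$ is the sum of $\xi$ and a trivial bundle of even rank. This gives $W$ an almost complex structure with stable class $\xi$.

Gromov's theorem [EM, §10.2] states that, on an open manifold, every homotopy class of almost complex structures and every real class of degree two are realized together by a symplectic form. Thus $W$ has a symplectic form with $b_W\simeq b$. Then $b_{\overline W}\simeq\bar b:=(\bar\xi,-w)$.

*The idempotent.* Put
$$P=\Sigma^{-q-l}\mathrm{Th}(Y,b),\qquad P'=\Sigma^{-q-l}\mathrm{Th}(Y,\bar b).$$
Then $\Lambda(W)\simeq\Sigma^{-1}P\wedge Q_+$ and $\Lambda(\overline W)\simeq\Sigma^{-1}P'\wedge Q_+$. Stably $Q_+\simeq S^0\vee S^1\vee S^1$, where the two circles have intersection number one. The first circle gives a map $\iota:P\to\Lambda(W)$, and the second gives $\iota':P'\to\Lambda(\overline W)$.

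On homology with field coefficients, $\mathrm{ev}_W(\iota\otimes\iota')$ is, up to signs, the intersection pairing of the closed oriented manifold $Y$. By Lemma 2.1 it is a duality. Let $\eta\in\pi_0(P'\otimes P)$ be its coevaluation, and define
$$e=(\iota'\otimes\iota)\eta\in\mathrm{Lag}(W,W),\qquad \rho=(\mathrm{ev}_W\otimes1)\big(1\otimes(\iota'\otimes1)\eta\big):\Lambda(W)\to P.$$
The triangle identity gives $\rho\iota=\mathrm{id}_P$, and by definition $\Phi(e)=\iota\rho$. By (1), $e\circ e=(\iota'\otimes\iota\rho\iota)\eta=e$. So $(W,e)$ realizes $P$.

Finally, the stable splitting of the torus shows that $\Sigma^s\mathrm{Th}(X,b)$ is a retract of $P$ whenever $|s+q|\le l$. ∎

**Proposition 4.2.** *There is an equivalence of $E_\infty$-rings $\Lambda[\frac12]\simeq(\Sigma^\infty_+\Gamma)[\frac12]$. Every perfect $\Lambda[\frac12]$-module is a retract of some $\Sigma^s\mathrm{Th}(X,b)[\frac12]$ with $X$ finite.*

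*Proof.* The space $SO/U$ is the fibre of realification $BU\to BSO$. Put $\mathcal B'=SO/U\times K(\mathbb R,2)$. Then $\Gamma=\Omega\mathcal B'$, and there is an infinite loop map $\mathcal B'\to\mathcal B$.

For $X\to\mathcal B'$ with homotopy fibre $\widetilde X$, there is a natural map $\widetilde X\to X\times_{\mathcal B}BSO$ that is constant in the $BSO$ coordinate. It induces a lax symmetric monoidal transformation
$$\Sigma^\infty_+\widetilde X\to\mathrm{Th}(X,b).\tag{3}$$

Complexification followed by realification is multiplication by 2. Hence
$$\pi_*\mathcal B[\tfrac12]=\pi_*\mathcal B'[\tfrac12]\oplus\pi_*BSO[\tfrac12].$$
So the map of connected H-spaces $\Gamma\to\mathrm{hofib}(\kappa)$ is an equivalence after inverting 2. By the Thom isomorphism, (3) is an equivalence after inverting 2 when $X$ is a point. This proves the first claim. Both sides of (3) preserve colimits, so (3) is a module equivalence after inverting 2 for all $X$.

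A perfect $\Lambda[\frac12]$-module $P$ is now a $\mathbb Z[\frac12]$-local spectrum with an action of $\Gamma$. There is a natural, hence equivariant, equivalence
$$P\simeq\operatorname{colim}_r\big(\Sigma^{-r}\Sigma^\infty\Omega^\infty\Sigma^rP\big)[\tfrac12].$$
By compactness, $P$ is a retract of $\Sigma^{-r}\Sigma^\infty V[\frac12]$ for a pointed $\Gamma$-space $V$. The base point is fixed, so $P$ is also a retract of $\Sigma^{-r}\Sigma^\infty_+V[\frac12]$.

The space $V$ is the fibre of $V_{h\Gamma}\to\mathcal B'$. By (3), the last module is therefore $\Sigma^{-r}\mathrm{Th}(V_{h\Gamma})[\frac12]$. Write $V_{h\Gamma}$ as a filtered colimit of finite complexes and use compactness again. ∎

Propositions 4.1 and 4.2 give the equivalence in Theorem B.

**Failure at 2.** We have $\mathrm{Th}(\mathcal B,\mathrm{id})\simeq MSO$. The shearing equivalence $(X\times\mathcal B,b+\mathrm{id})\simeq(X\times\mathcal B,0+\mathrm{id})$ gives an equivalence of $MSO$-modules
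$$\mathrm{Th}(X,b)\otimes MSO\simeq X_+\wedge MSO.$$
Put $E=MSO\wedge H\mathbb F_2$. By (2), for every $P$ in the essential image, $\pi_*(P\otimes E)$ is projective over $E_*$. The ring $E_*$ is an integral domain, being a subring of the polynomial ring $H_*(MO;\mathbb F_2)$.

Consider the Wu manifold $V=SU(3)/SO(3)$. The bundle $(TV\oplus\mathbb R)\otimes\mathbb C$ is associated with the representation $\operatorname{Sym}^2\mathbb C^3$ of $SO(3)$. This representation extends to $SU(3)$, so the bundle is trivial. By (T3), $V$ defines a class $x\in\pi_5\Lambda$. Its image in $E_*$ is nonzero because $w_2w_3[V]=1$.

Hence $\pi_*((\Lambda/x)\otimes E)=E_*/(x)$ is a nonzero torsion module, and is not projective. So $\Lambda/x$ is not in the essential image, either integrally or 2-locally. This completes the proof of Theorem B. ∎

## 5. Correspondences from closed symplectic manifolds

To prove Theorem C, we extend operations from closed symplectic manifolds to all closed oriented manifolds over $\mathcal B$. This section constructs the correspondences that make the extension possible.

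For a map $g:Z\to X$ of closed oriented manifolds, normalize $g_!$ by
$$\langle\gamma\cup g_!\alpha,[X]\rangle=\langle g^*\gamma\cup\alpha,[Z]\rangle .$$
Accordingly, Thom classes and suspension classes are multiplied on the right.

A *decorated manifold* is a closed oriented manifold $X$ with a class $b\in[X,\mathcal B]$. Put $b^\vee=\kappa(TX)-b$. A closed symplectic manifold is decorated by $b_M$, and $b_M^\vee=b_{\overline M}$.

An *admissible correspondence* $(X,b)\to(X',b')$ is a closed oriented manifold $Z$, of any dimension, with maps $f:Z\to X$ and $g:Z\to X'$ such that
$$f^*b+g^*(b'^{\vee})=\kappa(TZ).\tag{4}$$
It acts on cohomology by $Z_*=g_!f^*$.

Products of admissible correspondences are admissible. The transpose of $Z$ is an admissible correspondence $(X',b'^\vee)\to(X,b^\vee)$.

Admissible correspondences can also be composed. Make them transverse by a homotopy and take the fibre product, whose stable tangent bundle is $TZ+TZ'-TX'$. Adding the two equations (4) shows that it is admissible. Suitably oriented, it acts by $Z'_*Z_*$.

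**Lemma 5.1.** *Between closed symplectic manifolds $M$ and $N$, every Lagrangian correspondence is admissible. Conversely, every admissible correspondence of dimension $m+n$ is homotopic to a Lagrangian immersion in $\overline M\times N$.*

*Proof.* After conjugation, (4) says that the symplectic class of $\overline M\times N$ vanishes on $Z$ and that its tangent bundle pulls back stably to $TZ\otimes\mathbb C$. This gives the first claim.

Stably isomorphic complex bundles of rank $m+n$ on a manifold of dimension $m+n$ are isomorphic. So there is a Lagrangian monomorphism $TZ\to T(\overline M\times N)$ over $(f,g)$. The Gromov–Lees h-principle (see [EM] or [RF, §2.2]) says that such a monomorphism is homotopic to the differential of a Lagrangian immersion whenever the symplectic class pulls back to zero. ∎

The next lemma uses the easy half of the Conner–Floyd calculation of the annihilator of the toral class [CF]. We include the argument.

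**Lemma 5.2.** *Every class in $H_*(X;\mathbb F_p)$ has the form $g_*(u_1\cdots u_r\cap[Z])$, where $Z$ is closed and oriented, $g:Z\to X$, and $u_j\in H^1(Z;\mathbb F_p)$.*

*Proof.* Let $R=MU_{(p)}$. Write the $p$-series as $[p](x)=\sum_{n\ge0}a_nx^{n+1}$ and put $v_j=a_{p^j-1}$. We use two standard facts [Ra, Chapters 3 and 4]. The sequence $v_0=p,v_1,\dots$ is regular, and it generates the kernel of the Hurewicz map $R_*\to H_*(R;\mathbb F_p)$.

Put $E_n=R/v_0\otimes_R\cdots\otimes_RR/v_n$ and $E=\operatorname{colim}E_n$. Then $E_*=R_*/(v_0,v_1,\dots)$. Each $v_j$ vanishes in $H\mathbb F_p\wedge R$, so $H_*(R;\mathbb F_p)\to H_*(E;\mathbb F_p)$ is injective. Hence the mod $p$ Hurewicz map of $E$ is injective, and $E$ is a sum of shifts of $H\mathbb F_p$. The truncation $E\to H\mathbb F_p$ therefore has a section. So every class in $H_*(X;\mathbb F_p)$ lifts to $(E_n)_*X$ for some $n$.

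Let $\tau$ generate $R_1(B\mathbb Z/p)=\mathbb Z/p$. We claim that its external powers satisfy $a_n\tau^{\times(n+1)}=0$. Let $x$ be the Euler class of the standard character, and let $z\in R_{2n+3}(B\mathbb Z/p)$ be the class of a lens space. Put $z_j=x^{n+1-j}\cap z$. Then $z_0$ is a unit multiple of $\tau$, and
$$0=[p](x)\cap z=\sum_{j=0}^na_jz_{n-j}.$$
Multiply externally by $\tau^{\times n}$. The terms with $j<n$ vanish by induction, which proves the claim.

Thus $\tau^{\times p^j}$ extends to an $R$-module map out of $R/v_j$. Tensoring these maps gives, for some $r$, a map
$$E_n\to\Sigma^{-r}R\wedge(B\mathbb Z/p)^r_+$$
taking $1$ to $\tau^{\times r}$. Follow it by the map to $H\mathbb F_p$ given by the Thom class times the product of the $r$ generators of degree one. The composite is nonzero on $\pi_0E_n=\mathbb F_p$, so it is a unit multiple of the truncation.

It follows that the map
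$$MU_{*+r}\big(X\times(B\mathbb Z/p)^r\big)\to H_*(X;\mathbb F_p),\qquad[Z]\mapsto g_*(u_1\cdots u_r\cap[Z]),$$
hits the given class after localizing at $p$. Localizing does not change its image, since the target is an $\mathbb F_p$-vector space. ∎

**Lemma 5.3.** *Let $Z$ be a finite complex, $b\in[Z,\mathcal B]$, and $u_1,\dots,u_r\in H^1(Z;\mathbb F_p)$. There are a closed Kähler manifold $M$ and a map $f:Z\to M$ such that $f^*b_M=b$ and every $u_j$ lies in the image of $f^*$.*

*Proof.* First ignore the $u_j$. The set of realizable classes $b$ is closed under addition, by taking products.

Let $G$ be a Grassmannian of subspaces of $\mathbb C^s$, with tautological bundle $S$ and quotient bundle $Q$. The holomorphic bundle $E_0=(Q^*\otimes Q)\oplus S^{\oplus s}$ is a stable inverse of $TG=S^*\otimes Q$. For any holomorphic bundle $E$ on $G$, the projective manifold $\mathbb P(E\oplus\mathcal O)$ contains $G$ with normal bundle $E$.

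Taking $E=E_0\oplus S$ realizes $(\xi,w)$ for any given $\xi$ and some $w$. Taking $G$ to be a projective space and $E=E_0$, and rescaling the Kähler form, realizes $(0,tu)$ for any $t>0$ and any integral class $u$. Sums of the latter give every $(0,w)$. So every $b$ is realizable.

Now we include the $u_j$. By the Godeaux–Serre construction [AH, Proposition 6.6], there are smooth projective varieties with the homotopy type of $(B\mathbb Z/p)^r\times\mathbb{CP}^\infty$ through any prescribed range of dimensions. Hence the $u_j$ are pulled back along a map $f':Z\to M'$ to such a variety. Take the product of $f'$ with a map realizing $b-f'^*b_{M'}$. ∎

**Lemma 5.4.** *For each $j\in\mathbb Z$ there are a closed symplectic manifold $M$, an integral class $y$ of weight $j$ on $M$, and an admissible correspondence $Z:M\to\mathrm{pt}$ with $Z_*y=1$.*

*Proof.* By taking products, it suffices to treat $j=\pm1$. For $j=-1$, take $M$ to be a 2-torus, $Z$ a point and $y=1$.

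For $j=1$, let $M$ be the Kodaira–Thurston manifold [Thu]. It has a coframe $ds_1,ds_2,\gamma,dt$ with $d\gamma=-ds_1\wedge ds_2$, and a symplectic form
$$\omega=ds_1\wedge\gamma+ds_2\wedge dt.$$
The bundle $TM$ is symplectically trivial, $[\omega]$ is rational, and $a=[ds_1]$ is a primitive integral class.

The form $\omega\wedge ds_1=-d(\gamma\wedge dt)$ is exact. So some nonzero multiple of $[\omega]$ lifts to an integral class $u$ with $u\cup a=0$. Let $E\to M$ be the circle bundle with Euler class $u$. By the Gysin sequence, the Poincaré dual of $a$ lifts to $H_3(E;\mathbb Z)$. Represent this lift by a closed oriented 3-manifold $Z\to E$ [Tho].

The class $[\omega]$ vanishes on $Z$, and $Z$ is parallelizable. So $Z$ is admissible. Its class in the free group $H_3(M;\mathbb Z)$ is primitive, so some $y\in H^3(M;\mathbb Z)$ has $Z_*y=1$. ∎

A non-Kähler manifold is needed here. Such a $Z_*$ kills multiples of $[\omega]$, and on a Kähler manifold every real class of positive weight is such a multiple.

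**Proposition 5.5.** *Let $(X,b)$ be a decorated manifold, $\alpha\in H^n(X;k)$ and $j\in\mathbb Z$.*

*(a) There are a closed symplectic $M$, a class $y$ of weight $j$, and an admissible $Z:M\to X$ with $Z_*y=\alpha$.*

*(b) If $\alpha\neq0$, there are a closed symplectic $N$ and an admissible $C:X\to N$ such that $C_*\alpha$ is nonzero and has weight $j$.*

*Proof.* (a) Write $\alpha=g_!\beta$ for a map $g:Z\to X$ from a closed oriented manifold. For $k=\mathbb F_p$, Lemma 5.2 lets us take $\beta$ to be a product of classes of degree one. For $k=\mathbb Q$, we can take $\beta$ to be a constant, since a nonzero multiple of every homology class is represented by a manifold [Tho].

Lemma 5.3 gives $f:Z\to M$ with $f^*b_M=\kappa(TZ)-g^*b^\vee$ and $\beta=f^*y$. Then $Z$ is admissible and $Z_*y=\alpha$. Correct the weight of $y$ by taking the product with a correspondence from Lemma 5.4.

(b) Choose $\alpha'$ of complementary degree with $\langle\alpha\cup\alpha',[X]\rangle\ne0$. Apply (a) to $(X,b^\vee)$ to write $\alpha'=Z_*y$, with $y$ of weight $-j$ on $M$. Let $C:(X,b)\to\overline M$ be the transpose of $Z$. Then
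$$\langle y\cup C_*\alpha,[M]\rangle=\pm\langle\alpha\cup\alpha',[X]\rangle\ne0 .\qquad∎$$

## 6. Proof of Theorem C

Let $\mathcal A$ be the algebra of stable operations on $H^*(-;k)$. It is the Steenrod algebra if $k=\mathbb F_p$, and it is $\mathbb Q$ if $k=\mathbb Q$. An element $\theta=\sum u_a\otimes a$ of $H^*(\mathcal B;k)\otimes\mathcal A$ acts on the cohomology of spaces and pairs over $\mathcal B$ by
$$\theta_b(\alpha)=\sum u_a(b)\,a(\alpha).$$

**Proposition 6.1.** *The families in Theorem C correspond bijectively to the elements $\theta\in H^*(\mathcal B;k)\otimes\mathcal A$ of degree $d$ that satisfy*
$$\theta_{b+\kappa(\nu)}(\alpha\,U_\nu)=\theta_b(\alpha)\,U_\nu\tag{5}$$
*for all finite $(X,b)$, all classes $\alpha$, and all oriented bundles $\nu$ on $X$. Here $U_\nu$ is the Thom class.*

*Proof.* Suppose $\theta$ satisfies (5), and let $Z:(X,b)\to(X',b')$ be admissible. Lift $g$ to an embedding $Z\subset X'\times\mathbb R^s$ with normal bundle $\nu$. Equation (4) says that $g^*b'=f^*b+\kappa(\nu)$. The map $Z_*$ is the composite of $f^*$, the Thom isomorphism, extension from the tubular neighbourhood, and desuspension. Each commutes with $\theta$. So $\theta$ commutes with every admissible correspondence, and in particular with every $L_*$.

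Conversely, let $(\theta_M)$ be a family as in Theorem C.

*Step 1: extension to decorated manifolds.* For $\alpha\in H^n(X;k)$, with $n$ arbitrary, use Proposition 5.5(a) to write $\alpha=Z_*y$ with $y$ of weight $i$ on $M$. Define
$$\theta_b(\alpha)=Z_*\theta_M(y).$$

To see that this is well defined, let $C:X\to N$ be any admissible correspondence to a closed symplectic manifold that takes degree $n+d$ to weight $i+d$. The composite of $Z$ and $C$ preserves weight, so it is Lagrangian by Lemma 5.1. Hence
$$C_*Z_*\theta_M(y)=\theta_N(C_*\alpha).$$
The right side does not depend on $(M,Z,y)$. By Proposition 5.5(b), neither does $Z_*\theta_M(y)$.

The extended operation agrees with $\theta_M$ in weight $i$, by taking $Z$ to be the diagonal. It commutes with every admissible correspondence, because these are closed under composition. It is the only extension with these two properties.

*Step 2: representability.* For a map $h:X'\to X$ of closed oriented manifolds, $h^*$ is the action of an admissible correspondence $(X,b)\to(X',h^*b)$. So $\theta_b$ is natural under pullback.

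For a finite complex $X$, use (D) to choose maps $s:X\to Y_0$ and $r:Y_0\to X$ with $rs\simeq\mathrm{id}$. Set $\theta_b(\alpha)=s^*\theta_{r^*b}(r^*\alpha)$. Given $h:X'\to X$ and choices $s',r'$ for $X'$, apply naturality to $shr':Y_0'\to Y_0$. This shows that the definition is independent of choices and natural on finite complexes.

With field coefficients, the cohomology of a CW complex is the limit of that of its finite subcomplexes. So the operation on $H^n$ is given by a unique class in
$$H^*(\mathcal B\times K(k,n);k)=H^*(\mathcal B;k)\otimes H^*(K(k,n);k).$$
Pushforward along $X\to X\times S^1$ is admissible. Hence $\theta(\alpha\times\sigma)=\theta(\alpha)\times\sigma$, where $\sigma$ generates $H^1(S^1)$. After expanding in a basis of $H^*(\mathcal B;k)$, this says that the coefficients are stable operations. Thus $\theta\in H^*(\mathcal B;k)\otimes\mathcal A$.

*Step 3: equation (5).* By (D), we may assume that $X$ is a closed oriented manifold. Decorate the sphere bundle $S(\nu\oplus\mathbb R)$ by the pullback of $b+\kappa(\nu)$. Pushforward along the zero section is admissible, and it sends $\alpha$ to $\alpha U_\nu$. The reduced cohomology of the Thom space injects into that of the sphere bundle, so (5) follows. ∎

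It remains to solve (5). Call $u\in H^*(\mathcal B;k)$ *invariant* if $u(b+\kappa(\nu))=u(b)$ for all $b$ and all oriented $\nu$. The equation then also holds for virtual $\nu$.

**Lemma 6.2.** *If $k\ne\mathbb F_2$, the invariant classes form the subring $k[\delta_1,\delta_3,\dots]\otimes H^*(K(\mathbb R,2);k)$, where $\delta_j(\xi)=c_j(\xi-\bar\xi)$.*

*Proof.* These classes are clearly invariant. For the converse, it suffices to treat $u\in H^*(BU;k)$.

Let $\varepsilon=c(\xi+\bar\xi)=1+\varepsilon_2+\varepsilon_4+\cdots$. Modulo decomposables, $\delta_{2j+1}\equiv2c_{2j+1}$ and $\varepsilon_{2j}\equiv2c_{2j}$. So $u$ is a polynomial $u(\delta,\varepsilon)$ in these classes.

Take $\nu=-t\,\xi_{\mathbb R}$ with $t\in\mathbb Z$. Invariance gives
$$u(\delta,\varepsilon)=u(\delta,\varepsilon^{1-2t}).$$
In characteristic zero this identity is polynomial in $t$, so we may set $t=\frac12$. In characteristic $p$, choose $t$ so that $1-2t$ is a large power of $p$. In both cases we obtain $u=u(\delta,1)$. ∎

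**The case $k=\mathbb Q$.** Here (5) says that $\theta$ is an invariant class. The odd Chern characters are invariant, and $\mathrm{ch}_{2j+1}$ is a nonzero multiple of $\delta_{2j+1}$ modulo decomposables. So $\mathbb Q[\delta_1,\delta_3,\dots]=\mathbb Q[\mathrm{ch}_1,\mathrm{ch}_3,\dots]$. Also $H_*(K(\mathbb R,2);\mathbb Q)=\operatorname{Sym}_{\mathbb Q}\mathbb R$. Thus the solutions form $\mathcal O_{\mathbb Q}$.

In the remaining cases $K(\mathbb R,2)$ is $k$-acyclic and can be ignored.

**The case $p$ odd.** Put $q(\xi)=\prod_l(1+x_l^{p-1})$. Wu's formula for the total Steenrod power reads $P(U_\nu)=q(\nu\otimes\mathbb C)^{1/2}U_\nu$. Hence $\widetilde P=q(\xi)^{-1/2}P$ satisfies (5). So does the Bockstein, and so does every composite of these operations.

For an admissible monomial $a\in\mathcal A$, let $\tilde a$ be its twisted version. By the Cartan formula,
$$\tilde a\equiv a\pmod{H^{>0}(BU)\otimes\mathcal A}.$$
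So the $\tilde a$ form a basis of $H^*(BU)\otimes\mathcal A$ over $H^*(BU)$.

For $\theta=\sum u_a\tilde a$, equation (5) becomes
$$\sum_a\big(u_a(b+\kappa(\nu))-u_a(b)\big)\,\tilde a_b(\alpha)=0 .$$
Since this holds universally, it is an identity in $H^*(BU\times BSO)\otimes\mathcal A$. The $\tilde a$ form a basis of this module over $H^*(BU\times BSO)$. So (5) holds exactly when every $u_a$ is invariant. By Lemma 6.2, the solutions form $\mathcal O_{\mathbb F_p}$.

**The case $p=2$.** For oriented $\nu$ we have $c_1(\nu\otimes\mathbb C)=0$ and $Sq^1U_\nu=0$. So $c_1^j$ and $c_1^jSq^1$ satisfy (5). This gives one nonzero solution in each degree $d\geq0$. We show that there are no others.

Define a linear map $\Psi:H^*(BU)\otimes\mathcal A\to H^*(BO)$ by
$$\theta_{\nu\otimes\mathbb C}(U_\nu)=\Psi(\theta)(\nu)\,U_\nu$$
for all real bundles $\nu$, oriented or not.

We claim that $\Psi$ is injective. Regard $\theta$ as a linear functional on
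$$H_*(BU)\otimes\mathcal A_*=\mathbb F_2[h_1,h_2,\dots]\otimes\mathbb F_2[\mu_1,\mu_2,\dots].$$
Here $h_r$ is the class of $\mathbb{CP}^r$, the $\mu_j$ are Milnor's generators [Mi], and $h_0=\mu_0=1$. Let $\nu$ be a sum of real line bundles with Euler classes $t_l$. The Chern roots of $\nu\otimes\mathbb C$ are the $t_l^2$. Therefore
$$\theta_{\nu\otimes\mathbb C}\Big(\prod_l t_l\Big)=\Big\langle\theta,\prod_ls(t_l)\Big\rangle,$$
where
$$s(t)=\Big(\sum_rh_rt^{2r}\Big)\Big(\sum_j\mu_jt^{2^j}\Big)=\sum_ns_nt^{n+1}.$$
If $\Psi(\theta)=0$, then $\theta$ kills every monomial in the $s_n$. But $s_{2r}=h_r$, and $s_{2^j-1}\equiv\mu_j$ modulo decomposables. So the $s_n$ generate the ring, and $\theta=0$. This proves the claim.

Now suppose $\theta$ has degree $d$ and satisfies (5). Taking $\alpha=U_\nu$ in (5) shows that $\Psi(\theta)(\nu\oplus\nu')=\Psi(\theta)(\nu)$ for every oriented $\nu'$. Stably, every real bundle is the sum of its determinant line and an oriented bundle. So $\Psi(\theta)$ is a scalar multiple of $w_1^d$. Since $\Psi$ is injective, the space of solutions of degree $d$ has dimension at most one.

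This completes the proof of Theorem C. ∎

## 7. Proof of Corollary D

The proof of Theorem C also applies when the target is $H^*(M;A)=H^*(M;k)\otimes A$. One replaces $H^*(\mathcal B;k)$ by $H^*(\mathcal B;A)$. Proposition 5.5(b) holds with coefficients in $A$ by choosing a $k$-basis of $A$.

So an element of $\mathrm{Gal}(A)$ is given in weight $i$ by a series $\theta^{(i)}$ of solutions of (5) of degrees $d\ge0$. Each $\theta^{(i)}$ acts on classes of every degree on every finite $(X,b)$.

Write $\alpha=Z_*y$ and $\alpha'=Z'_*y'$, with $y,y'$ of weights $i,j$. Apply compatibility with cross products to $y\times y'$, and push forward by $Z\times Z'$. This gives
$$\theta^{(i+j)}_{b+b'}(\alpha\times\alpha')=\theta^{(i)}_b(\alpha)\times\theta^{(j)}_{b'}(\alpha').\tag{6}$$
The Koszul signs cancel, because either parity is preserved or $p=2$. By (D), equation (6) holds on all finite complexes.

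Let $\lambda_j\in A$ be the value of $\theta^{(j)}(1)$ on a point. Then $\lambda_{i+j}=\lambda_i\lambda_j$. The element $\lambda_0$ is an invertible idempotent, so it equals $1$. Thus $\lambda_j=\lambda^j$ for a unit $\lambda$. By (6), $\theta^{(i)}=\lambda^i\theta$, where $\theta=\theta^{(0)}$ is multiplicative with constant term $1$.

Conversely, any unit $\lambda$ and any multiplicative solution $\theta$ of (5) with constant term $1$ define an element of $\mathrm{Gal}(A)$. It remains to list these $\theta$.

Restricting (6) to the diagonal gives
$$\theta_b(\alpha)=\theta_b(1)\cdot\theta_0(\alpha),$$
where $\theta_0$ is the operation for $b=0$. The first factor is a multiplicative characteristic class, and the second is a multiplicative stable operation.

- **For $k=\mathbb Q$**, we have $\theta_0=\mathrm{id}$, and $\log\theta_b(1)$ is primitive and invariant. The primitive invariant classes are exactly the series $\varphi(w)+\sum t_j\mathrm{ch}_{2j+1}(\xi)$.
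- **For $p$ odd**, Milnor's description of $\mathcal A_*$ [Mi] gives $\theta_0=\psi_f$, and the splitting principle gives $\theta_b(1)=\prod h(x_l)$. By multiplicativity and the splitting principle for oriented bundles, it suffices to check (5) on an oriented plane bundle with Euler class $x$. There it reads $h(x)h(-x)f(x)=x$.
- **For $p=2$**, Theorem C gives $\theta_b(1)=h(c_1)$ and $\theta_0=1+\epsilon Sq^1$. These are multiplicative exactly when $h(x+y)=h(x)h(y)$ and $\epsilon^2=0$. ∎
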